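# Asymptotically optimal detection of a change-set in a spatial Poisson process

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Poisson process on $[0,1]^d$ has intensity $n\mu_0$ outside an unknown upper layer $\xi$ and $n\mu_1$ inside it, and $\xi$ is to be located by a stopping set. We solve this problem to first order as $n\to\infty$, in every dimension and for change-sets of arbitrary shape. The region missed by an optimal rule is a *wet part* of $\xi$: the set of $t\in\xi$ for which the volume of $\xi\cap[0,t]$ is below an explicit level. One scanning rule attains this bound for all $\xi$, and no rule improves on it for more than a vanishing fraction of the translates of any $\xi$. We deduce the exact asymptotic Bayes and minimax risks and the limiting shape of the optimal stopping set.

## 1. Introduction

This paper concerns the sequential detection of a change-set, a problem posed by Ivanoff and Merzbach [6]. A Poisson process $N$ on $R=[0,1]^d$ has intensity $n\mu_1$ on an unobserved set $\xi$ and $n\mu_0$ elsewhere, where $0<\mu_0<\mu_1$. The set $\xi$ is an upper layer: if it contains $t$, it contains every $s\ge t$. We must produce an upper layer $D$ close to $\xi$, and the decision whether $t\in D$ may use only the data in $A_t=[0,t]$. Each unit of volume in $D\setminus\xi$ costs $c_0$, and each unit in $\xi\setminus D$ costs $c_1$.

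In [6], an optimal rule is found for $d=2$ under a monotonicity hypothesis. In our notation that hypothesis forces
$$P(t\notin\xi)\le e^{-n(\mu_1-\mu_0)|A_t|}.$$
The change must therefore be likely to occur within a region so small that the added intensity contributes only a few points. For a fixed prior, this fails once $n$ is large.

Here we treat large $n$, where the data are informative. Let
$$I=\mu_1\log(\mu_1/\mu_0)-\mu_1+\mu_0 ,$$
and let $w_\xi(\varepsilon)$ be the volume of $\{t\in\xi\cap R:|\xi\cap A_t|\le\varepsilon\}$. Our results are as follows.

- *Arbitrary change-sets.* At false alarm level $a$, the smallest achievable missed volume is asymptotically
$$w_\xi\Big(\frac{\log(n/a)}{nI}\Big).$$
One rule, which does not use $\mu_1$, achieves this uniformly over all upper layers (Theorem 4.2). No rule does better on more than a vanishing fraction of the translates of any upper layer (Theorem 4.3). Nothing is assumed about the boundary of $\xi$.
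- *The Bayes problem.* For a broad class of priors we obtain the exact asymptotic risk and the limiting shape of every asymptotically optimal rule (Theorem 4.4). If $\xi$ is generated by a single line process $L$ whose points have joint densities, as in both examples of [6], the risk is asymptotic to
$$\frac{2c_1\,E[L(R)]}{(d-1)!}\cdot\frac{(\log n)^d}{nI}.$$
- *The minimax problem.* The minimax risk over all upper layers is determined by an isoperimetric problem (Theorem 4.5). In the plane it is asymptotic to
$$c_1\sqrt{\frac{3\log n}{nI}} .$$

In one dimension, exact solutions for the Poisson process are given in [5] and [12]. The corresponding first-order theory, in which the delay is a logarithmic threshold divided by $I$, is due to Lorden [10], Lai [8], and Tartakovsky and Veeravalli [13]. The last step of our lower bound adapts the change of measure used in [8]. For stopping sets, the results that we know of are [6] and the related theses [3] and [4]; we know of no earlier determination of the asymptotic risk. The spatio-temporal procedure of [15] stops at a single time and addresses a different question.

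Without the adaptedness constraint, the problem belongs to image reconstruction [7]. The closest work there is that of Müller, Reeve, Cannings and Samworth [11]. They estimate a superlevel set of an isotonic function by the upper hull of the points at which a test rejects, and prove minimax optimality up to logarithmic factors. Our rule has the same upper hull form, and it borrows the idea of scanning over an approximating net from [1] and [14]. The terms "cap" and "wet part" come from convex geometry, where the caps are cut off by half-spaces; see Bárány and Larman [2].

Section 2 sets up the model. Section 3 develops the geometry of wet parts and records two properties of the likelihood ratio. The main theorems are proved in Section 4 and applied in Section 5. Section 6 lists questions that remain open.

## 2. The model

Throughout, $d\ge2$, $R=[0,1]^d$, and $|\cdot|$ is Lebesgue measure. We write $e_i$ for the coordinate vectors and $\mathbf 1=(1,\dots,1)$. The order $s\le t$ is coordinatewise, and $s\ll t$ means that $s_i<t_i$ for all $i$. A *box* is a set $[s,t]=\{u:s\le u\le t\}$, and $A_t=[0,t]$.

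Let $\mathcal U$ be the class of closed upper layers of $\mathbf R_+^d$, including the empty set. For a Borel set $B\subseteq R$, let $P^B$ be the law of a Poisson process $N$ on $R$ with intensity $n\mu_1$ on $B$ and $n\mu_0$ off $B$. For $\xi\in\mathcal U$ put $P_\xi=P^{\xi\cap R}$. After rescaling, this is also the model with fixed intensities $\mu_0,\mu_1$ on a cube of volume $n$. Let $\mathcal F_t$ be the $\sigma$-field generated by the restriction of $N$ to $A_t$.

**Definition 2.1** (cf. [6]). A *stopping set* is a random closed lower layer $\rho$ of $R$ such that $\{t\in\rho\}\in\mathcal F_t$ for all $t\in R$. Its *alarm set* is $D=R\setminus\rho$.

In the Bayes problem, $\xi$ is a random element of $\mathcal U$ and, given $\xi$, $N$ has law $P_\xi$. The gain function of [6] is
$$Z(\rho)=c_0|\rho\setminus\xi|-c_1|\rho\cap\xi|+k_0+k_1L(\rho).$$
We assume that $c_0,c_1>0$ and $k_1\ge0$. If $k_1>0$, we assume that $\xi$ is the upper layer generated by the points of a *single line process* $L$, with $E[L(R)]<\infty$. This is a locally finite point process with pairwise incomparable points in $(0,\infty)^d$. If $k_1=0$, no such process is needed.

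An observer who knew $\xi$ would gain $c_0|R\setminus\xi|+k_0+k_1L(R)$. Maximizing $E[Z(\rho)]$ is therefore equivalent to minimizing the expected shortfall
$$\mathcal R_n(\rho)=E\big[c_0|D\setminus\xi|+c_1|\rho\cap\xi|+k_1L(D)\big].$$
The Bayes risk and the minimax risk are
$$r_n=\inf_\rho\mathcal R_n(\rho),\qquad r_n^*=\inf_\rho\sup_{\xi\in\mathcal U}E_\xi\big[c_0|D\setminus\xi|+c_1|\rho\cap\xi|\big],$$
where both infima are over stopping sets.

**Definition 2.2.** Let $\xi\in\mathcal U$. The *cap* at $t$ is $\xi\cap A_t$, and its volume is $F_\xi(t)$. For $\varepsilon\ge0$, the *wet part* and the *dry part* of $\xi$ are
$$W_\xi(\varepsilon)=\{t\in\xi\cap R:F_\xi(t)\le\varepsilon\},\qquad \xi^\varepsilon=\{t\in\xi\cap R:F_\xi(t)>\varepsilon\}.$$
We write $w_\xi(\varepsilon)=|W_\xi(\varepsilon)|$ and, for random $\xi$, $\bar w(\varepsilon)=E[w_\xi(\varepsilon)]$.

A prior that fixes the position of $\xi$ leaves nothing to detect. The next definition excludes this.

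**Definition 2.3.** A prior with $E|\xi\cap R|>0$ is *regular* if:

- (R1) $\xi\cap R=(\zeta+\theta)\cap R$, where $\zeta$ is a random element of $\mathcal U$ and $\theta$ is a random point of $\mathbf R^d_+$ whose conditional law given $\zeta$ is absolutely continuous;
- (R2) the variables $w_\xi(\varepsilon)/\bar w(\varepsilon)$, $0<\varepsilon\le1$, are uniformly integrable.

Until Section 4.3, the positive constants $C,c$ and the meaning of "$n$ large" depend only on $d,\mu_0,\mu_1$. We fix
$$\eta=(\log n)^{-1/(d+1)},\qquad K=(\log n)^{2d(d^2-1)}.$$
Note that $\eta^2\log n\ge(\log n)^{1/3}$.

## 3. Mathematical preliminaries

The tools of this section serve the following plan.

- All evidence for a change at $t$ lies in the cap at $t$. It gives a log-likelihood ratio of about $nIF_\xi(t)$.
- Most caps in a wet part fit in a box that is not much larger than the cap itself (Lemma 3.2).
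- Such caps can be approximated by $n^{1+o(1)}$ test sets. A likelihood ratio of about $n/a$ is therefore sufficient for an alarm.
- Each such cap has $n^{1-o(1)}$ translates that can be ordered so that none meets the past of an earlier one. A likelihood ratio of about $n/a$ is therefore necessary.

### 3.1. Wet parts

We omit the subscript $\xi$ when no confusion can arise.

**Lemma 3.1.** *Let $\xi\in\mathcal U$.*

*(a) The function $w$ is increasing and concave on $[0,\infty)$. In particular, $w(x\varepsilon)\le xw(\varepsilon)$ for $x\ge1$, and $w(\varepsilon)\ge\min(\varepsilon,1)\,|\xi\cap R|$.*

*(b) For every box $Q$, $\;|W(\varepsilon)\cap Q|\le d\,|Q|^{1-1/d}\varepsilon^{1/d}$.*

*(c) If $d=2$, then $w(\varepsilon)\le\sqrt{2\varepsilon}$.*

*Proof.* (a) Fix $t'\in[0,1]^{d-1}$ such that the section of $\xi\cap R$ above $t'$ is a nonempty interval $[b,1]$. The function $y\mapsto F(t',y)$ vanishes at $b$. It is increasing and convex, because the horizontal sections of $\xi$ increase with $y$. Hence the length of $\{y\in[b,1]:F(t',y)\le\varepsilon\}$ is increasing and concave in $\varepsilon$. Integrate over $t'$. The last assertion uses $w(1)=|\xi\cap R|$.

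(b) Let $\ell\gg0$ be the vector of side lengths of $Q$. If $t$ and $t+x\ell$ belong to $W(\varepsilon)$ and $x>0$, then $[t,t+x\ell]$ lies in the cap at $t+x\ell$. Thus $x\le(\varepsilon/|Q|)^{1/d}$. Every line in direction $\ell$ that meets $Q$ enters through one of the $d$ lower faces. By Fubini's theorem, the lines through each face contribute at most $|Q|(\varepsilon/|Q|)^{1/d}$.

(c) Let $l(y)$ be the length of the horizontal section of $W=W(\varepsilon)$ at height $y$. The set
$$\{(x',x,y):x'\le x,\ (x',y)\in W,\ (x,y)\in W\}$$
has volume $\frac12\int_0^1l(y)^2\,dy$. For fixed $x$, its section lies in the cap at the highest point of $W$ above $x$, and so has area at most $\varepsilon$. Therefore $w(\varepsilon)^2\le\int_0^1 l(y)^2dy\le2\varepsilon$. ∎

For $t\in\xi\cap R$, put
$$h_i(t)=\max\{x\ge0:t-xe_i\in\xi\},\qquad p(t)=\prod_{i=1}^dh_i(t).$$
The cap at $t$ lies in the box $[t-h(t),t]$, so $F(t)\le p(t)$. The ratio $p/F$ can be arbitrarily large, for example near a reentrant corner of $\xi$. The next lemma shows that points with a large bounding box are rare, however irregular $\xi$ may be.

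We use the Loomis–Whitney inequality [9]: a compact set $T\subset\mathbf R^d$ satisfies $|T|^{d-1}\le\prod_i|\pi_iT|$, where $\pi_i$ is the projection along $e_i$.

**Lemma 3.2.** *For $n$ large, all $\xi\in\mathcal U$ and all $\varepsilon\ge1/n$,*
$$|\{t\in W(\varepsilon):p(t)>K\varepsilon\}|\le C(\log n)^{-d-2}\,w(\varepsilon).$$

*Proof.* Write $W=W(\varepsilon)$. For $\ell\gg0$ let $T_\ell=\{t\in W:h(t)\ge\ell\}$, a compact set. Tile $\mathbf R^d$ by translates $Q$ of $[0,\ell]$, and put $Q^*=Q+[-\ell,0]$.

If $t\in T_\ell\cap Q$, the segment from $t-\ell_ie_i$ to $t$ lies in $W\cap Q^*$. Hence $\ell_i\,|\pi_i(T_\ell\cap Q)|\le|W\cap Q^*|$ for each $i$. The Loomis–Whitney inequality and Lemma 3.1(b) give
$$|T_\ell\cap Q|\le|W\cap Q^*|\Big(\frac{|W\cap Q^*|}{|Q|}\Big)^{1/(d-1)}\le C\,|W\cap Q^*|\Big(\frac{\varepsilon}{|Q|}\Big)^{1/(d(d-1))}.$$
Almost every point lies in $2^d$ of the boxes $Q^*$, so
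$$|T_\ell|\le C\Big(\frac{\varepsilon}{\ell_1\cdots\ell_d}\Big)^{1/(d(d-1))}w(\varepsilon).\tag{1}$$

Now let $t\in W$ with $p(t)>K\varepsilon$. Then $1/n\le h_i(t)\le1$ for every $i$. Round each $h_i(t)$ down to a power $\ell_i$ of 2. We have $t\in T_\ell$ and $\ell_1\cdots\ell_d\ge2^{-d}K\varepsilon$, and at most $C(\log n)^d$ vectors $\ell$ can arise. Sum (1) over these vectors, noting that $K^{1/(d(d-1))}=(\log n)^{2d+2}$. ∎

We shall also need the volume of the wet part of an orthant. For $0<\varepsilon\le1$,
$$v(\varepsilon):=|\{x\in R:x_1\cdots x_d\le\varepsilon\}|=\varepsilon\sum_{k=0}^{d-1}\frac{\log^k(1/\varepsilon)}{k!}.\tag{2}$$

### 3.2. Likelihood ratios

For a Borel set $B\subseteq R$, let
$$S(B)=N(B)\log(\mu_1/\mu_0)-n(\mu_1-\mu_0)|B|.$$
This is an increasing function of $N(B)$. The proofs use only two further properties of the model.

- (P1) $dP^B/dP_\varnothing=e^{S(B)}$. Under $P^B$, the law of the restriction of $N$ to a set $A$ depends only on $B\cap A$, up to Lebesgue null sets.
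- (P2) If $B\subseteq B'$, $y\ge nI|B|$ and $0<x\le1$, then
$$P^{B'}\big(\,|S(B)-nI|B||\ge xy\big)\le2e^{-cx^2y}.$$

Property (P2) is Bernstein's inequality for the Poisson variable $N(B)$, since $S(B)$ has mean $nI|B|$ under $P^{B'}$.

## 4. Asymptotic solution of the sequential detection problem

### 4.1. A scanning rule

Put $M=\lceil(\log n)^{3d^3}\rceil$ and $J=\lceil\log M/\log(1+\eta)\rceil$. A *scale* is a vector $\ell\in\{1,\frac12,\frac14,\dots\}^d$ with $\ell_1\cdots\ell_d\ge1/n$. Its grid of side lengths is
$$G_\ell=\prod_{i=1}^d\{\ell_i(1+\eta)^{-j}:j=0,\dots,J\}.$$
A *test* is a pair $(u,B)$ such that, for some scale $\ell$:

- $u\in R$ and each $u_i$ is a multiple of $\ell_i/M$;
- $B\subseteq A_u$ is a nonempty union of boxes $[u-x,u]$ with $x\in G_\ell$.

Let $m$ be the number of tests.

**Lemma 4.1.** *For $n$ large, the following hold.*

*(a) $\log m\le(1+\eta)\log n$.*

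*(b) Let $\xi\in\mathcal U$, let $0\ll t\in R$, let $\ell$ be a scale, and put $Q=[t-\ell,t]$. If $|\xi\cap Q|>2d|Q|/M$, there is a test $(u,B)$ with $u\ll t$, $B\subseteq\xi$ and*
$$|B|\ge(1+\eta)^{-d}\big(|\xi\cap Q|-2d|Q|/M\big).$$

*Proof.* (a) There are at most $C(\log n)^d$ scales, and at most $(2M)^dn$ points $u$ for each. Given $\ell$ and $u$, the set $B$ is determined by the largest $x_d$, if any, that is used with each value of $(x_1,\dots,x_{d-1})$. This leaves at most $(J+2)^{(J+1)^{d-1}}$ choices. Since $J\le C\eta^{-1}\log\log n$,
$$\log m\le\log n+C\eta^{1-d}(\log\log n)^d.$$
The last term is $o(\eta\log n)$, because $\eta\log n=\eta^{-d}$.

(b) Let $u_i$ be the largest multiple of $\ell_i/M$ that is strictly less than $t_i$. Put $Y=\{y\in[\ell/M,\ell]:u-y\in\xi\}$. Then $u-Y$ contains $\xi\cap[t-\ell,t-2\ell/M]$, so $|Y|\ge|\xi\cap Q|-2d|Q|/M$.

Let $B$ be the union of the boxes $[u-x,u]$ with $x\in G_\ell$ and $u-x\in\xi$. Then $B\subseteq\xi\cap A_u$. For each $y\in Y$ there is $x\in G_\ell$ with $y/(1+\eta)\le x\le y$, and $u-x\in\xi$ because $u-x\ge u-y$. Hence $B\supseteq u-Y/(1+\eta)$. ∎

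Fix $a\in(0,1]$. The test $(u,B)$ *fires* if $N(B)\ge k$, where $k$ is the least nonnegative integer with $P_\varnothing(N(B)\ge k)\le a/m$. Define
$$D_{n,a}=\{t\in R:t\gg u\text{ for some test }(u,B)\text{ that fires}\},\qquad\rho_{n,a}=R\setminus D_{n,a}.$$
Then $\rho_{n,a}$ is a stopping set. Its definition involves only $d,n,\mu_0$ and $a$.

**Theorem 4.2.** *Let $n$ be large, $0<a\le1$ and $\varepsilon=\log(n/a)/(nI)$. For every $\xi\in\mathcal U$,*
$$P_\xi(D_{n,a}\not\subseteq\xi)\le a\qquad\text{and}\qquad E_\xi|\rho_{n,a}\cap\xi|\le(1+C\eta)\,w_\xi(\varepsilon).$$

*Proof.* If $D_{n,a}\not\subseteq\xi$, some test $(u,B)$ with $u\notin\xi$ fires. For such a test $B\cap\xi=\varnothing$, so it fires with probability at most $a/m$. This proves the first assertion.

Put $z=\log(m/a)$. By Lemma 4.1(a), $z\le(1+\eta)nI\varepsilon$. By (P1) and Markov's inequality, $P_\varnothing(S(B)\ge z)\le a/m$, so a test fires whenever $S(B)\ge z$. Consequently, for any test with $u\ll t$,
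$$P_\xi(t\in\rho_{n,a})\le P_\xi(S(B)<z).\tag{3}$$
Let $H=(\log n)^{d+1}$. We integrate $P_\xi(t\in\rho_{n,a})$ over four sets that cover $\xi\cap R$.

*(i) $F(t)\le(1+\eta)^{d+4}\varepsilon$.* By Lemma 3.1(a), this set has volume at most $(1+C\eta)w(\varepsilon)$.

*(ii) $F(t)\le H\varepsilon$ and $p(t)>KH\varepsilon$.* By Lemmas 3.2 and 3.1(a), this set has volume at most $C(\log n)^{-d-2}Hw(\varepsilon)\le C\eta w(\varepsilon)$.

*(iii) $(1+\eta)^{d+4}\varepsilon<F(t)\le H\varepsilon$ and $p(t)\le KH\varepsilon$.* Round each $h_i(t)$ up to a power $\ell_i$ of 2. Then $Q=[t-\ell,t]$ contains the cap at $t$, the vector $\ell$ is a scale, and $|Q|\le2^dKHF(t)$. By the choice of $M$, $2d|Q|/M\le\eta F(t)$. Lemma 4.1(b) gives a test with $u\ll t$, $B\subseteq\xi$ and
$$|B|\ge(1+\eta)^{-d}(1-\eta)F(t)\ge(1+\eta)^2\varepsilon .$$
Thus $z\le(1-\eta/2)nI|B|$ and $nI|B|\ge\log n$. By (3) and (P2),
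$$P_\xi(t\in\rho_{n,a})\le2e^{-c\eta^2\log n}\le\eta/H.$$
The set has volume at most $Hw(\varepsilon)$, so it contributes at most $\eta w(\varepsilon)$.

*(iv) $F(t)>H\varepsilon$.* Put $\beta=\varepsilon(\log n)^{3/2}$, so that $1/n\le\beta<1$. If every box $[s,t]$ with $s\in\xi\cap A_t$ had volume at most $\beta$, then (2) would give
$$F(t)\le v(\beta)\le C\beta(\log n)^{d-1}<H\varepsilon .$$
Hence there is a scale $\ell$ with $Q=[t-\ell,t]\subseteq\xi$ and $|Q|\ge2^{-d}\beta$. Lemma 4.1(b) gives a test with $u\ll t$, $B\subseteq\xi$ and $|B|\ge\varepsilon\log n$. Now $nI|B|\ge\max(2z,\log^2n)$, so (3) and (P2) give $P_\xi(t\in\rho_{n,a})\le n^{-2}$. By Lemma 3.1(a), the contribution is at most $n^{-2}|\xi\cap R|\le w(\varepsilon)/n$.

Adding the four contributions completes the proof. ∎

### 4.2. The lower bound

No lower bound can hold at every $\xi$, since a deterministic stopping set makes no error at the change-set for which it was designed. The next theorem shows that such change-sets are exceptional among the translates of any given shape.

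**Theorem 4.3.** *Let $n$ be large, $e^{-\sqrt n}\le a\le(\log n)^{-2d-1}$ and $\varepsilon=\log(n/a)/(nI)$. Let $\zeta\in\mathcal U$, and let $D$ be the alarm set of any stopping set. Let $\Theta$ be the set of $\theta\in R$ for which $\xi=\zeta+\theta$ satisfies both*
$$E_\xi|D\setminus\xi|\le a\qquad\text{and}\qquad E_\xi|D\cap W_\xi(\varepsilon)|>5\eta\,w_\xi(\varepsilon).$$
*Then $|\Theta|\le C\eta$.*

*Proof.* We use the subscript $\theta$ for objects attached to $\zeta+\theta$. Put
$$\varepsilon'=(1-2\eta)\varepsilon,\qquad\delta=1/\lceil\log^2n\rceil,\qquad\alpha=a\delta^{-d}.$$
For $n$ large, $1/n\le\varepsilon'<\delta^d$ and $\alpha\le C\eta^2$.

Since $\zeta\subseteq\mathbf R^d_+$, the cap of $\zeta+\theta$ at $s+\theta$ is the translate by $\theta$ of the cap of $\zeta$ at $s$. Therefore, for $\theta\in\mathbf R_+^d$,
$$W_\theta(\varepsilon')=\theta+\{s\in W_\zeta(\varepsilon'):s+\theta\in R\}.$$
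In particular, $g(\theta)=w_\theta(\varepsilon')$ decreases in each coordinate.

*Step 1: the upper faces of $R$.* Let
$$\Theta_1=\{\theta\in R:g(\theta+2\delta\mathbf 1)<(1-\eta)g(\theta)\}.$$
If $g(\theta+2\delta\mathbf 1)>0$, then $(\zeta+\theta)\cap R$ contains a cube of side $2\delta$. Lemma 3.1(a) then gives $g(\theta)\ge\varepsilon'(2\delta)^d\ge n^{-2}$.

Along a progression $\theta_0+2k\delta\mathbf 1$, $k\ge0$, all positive values of $g$ except the last thus lie in $[n^{-2},1]$. So at most $2+2\eta^{-1}\log n$ terms of the progression belong to $\Theta_1$. The cube $R$ is covered by progressions whose starting points fill a set of volume at most $2d\delta$. Hence
$$|\Theta_1|\le\frac{C}{\eta\log n}\le C\eta .$$

*Step 2: reduction to one cap.* Let $G=\{\theta\in R:E_\theta|D\setminus(\zeta+\theta)|\le a\}$, so that $\Theta\subseteq G$. Divide $R$ into cubes of side $\delta$. Call a cube $Q$ with upper corner $q$ *admissible* if some $\theta^*\in G$ satisfies $\theta^*\ge q+2\delta\mathbf 1$.

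The cubes form at most $d\delta^{1-d}$ chains $Q,Q+\delta\mathbf 1,\dots$. In each chain, all but the last three of the cubes that meet $G$ are admissible. Thus the part of $\Theta$ outside admissible cubes has volume at most $3d\delta\le C\eta$.

Fix an admissible cube $Q$. With $h$ and $p$ referring to $\zeta$, put
$$Y=\{s\in W_\zeta(\varepsilon'):s+q+\delta\mathbf 1\in R,\ 0<p(s)\le K\varepsilon'\}.$$
For $\theta\in Q\setminus\Theta_1$, the set $\theta+Y$ lies in $W_\theta(\varepsilon)$ and omits at most a fraction $4\eta$ of it. Indeed:

- passing from $\varepsilon$ to $\varepsilon'$ loses at most a fraction $2\eta$, by Lemma 3.1(a);
- the condition $s+q+\delta\mathbf 1\in R$ loses volume at most $g(\theta)-g(\theta+2\delta\mathbf 1)\le\eta g(\theta)$;
- the conditions on $p$ lose volume at most $\eta g(\theta)$, by Lemma 3.2 applied to $\zeta+\theta$ and by Lemma 3.1(b) with $\varepsilon=0$.

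Consequently, every $\theta\in(\Theta\cap Q)\setminus\Theta_1$ satisfies
$$\int_YP_\theta(s+\theta\in D)\,ds>\eta|Y|.$$
We shall prove that
$$\frac1{|Q|}\int_QP_\theta(s+\theta\in D)\,d\theta\le C\eta^2\qquad\text{for every }s\in Y.\tag{4}$$
Fubini's theorem and Markov's inequality then give $|(\Theta\cap Q)\setminus\Theta_1|\le C\eta|Q|$. Summing over $Q$ proves the theorem.

*Step 3: false alarms.* Fix $s\in Y$, and let $t^*=s+q+\delta\mathbf 1\in R$. Since $F_\zeta(s)<\delta^d$, we have $s-\delta\mathbf 1\notin\zeta$. Since $t^*-\theta^*\le s-\delta\mathbf 1$, it follows that $t^*\notin\zeta+\theta^*$. So $A_{t^*}$ is disjoint from $\zeta+\theta^*$, and $P_{\theta^*}=P_\varnothing$ on $\mathcal F_{t^*}$.

If $s+q\in D$, then $D\setminus(\zeta+\theta^*)$ contains the cube $[s+q,t^*]$, which has volume $\delta^d$. As $\theta^*\in G$, we obtain
$$P_\varnothing(s+q\in D)\le a\delta^{-d}=\alpha.\tag{5}$$

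*Step 4: ordering the translates.* Let $\nu_i=\max(1,\lfloor\delta/h_i(s)\rfloor)$ and $\nu=\nu_1\cdots\nu_d$. Since $\nu_i\ge\delta/(2h_i(s))$,
$$\nu\ge\frac{(\delta/2)^d}{K\varepsilon'}.$$
Divide $Q$ into $\nu$ congruent boxes with sides $\delta/\nu_i$. Take a point $\theta^1$ in the lowest box, and let $\theta^1,\dots,\theta^\nu$ be the corresponding points of all the boxes, in lexicographic order. Put
$$u^k=s+\theta^k,\qquad B_k=\theta^k+(\zeta\cap A_s).$$
Thus $B_k$ is the cap of $\zeta+\theta^k$ at $u^k$.

If $j<k$, there is a coordinate $i$ with $\nu_i\ge2$ and $\theta_i^k-\theta_i^j\ge\delta/\nu_i\ge h_i(s)$. Every point of $B_k$ then has $i$th coordinate at least $u_i^j$. Hence
$$|B_k\cap A_{u^j}|=0\qquad\text{for }j<k.\tag{6}$$

Let $\Gamma_k=\{u^k\in D,\ u^j\notin D\text{ for all }j<k\}$. These events are disjoint. Their union lies in $\{s+q\in D\}$, because $D$ is an upper layer. By (5), $\sum_kP_\varnothing(\Gamma_k)\le\alpha$.

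By (P1), $P_{\theta^k}=P^{B_k}$ on $\mathcal F_{u^k}$. By (P1) and (6), the event that $u^j\in D$ for some $j<k$ has the same probability under $P^{B_k}$ as under $P_\varnothing$. This probability is at most $\alpha$. With $z=(1-\eta)\log(n/a)$, a change of measure gives
$$P_{\theta^k}(u^k\in D)\le\alpha+P^{B_k}(S(B_k)>z)+e^zP_\varnothing(\Gamma_k).$$
Since $nI|B_k|\le(1-2\eta)\log(n/a)$, property (P2) bounds the middle term by $2e^{-c\eta^2\log n}\le\eta^2$. Averaging over $k$,
$$\frac1\nu\sum_{k=1}^\nu P_{\theta^k}(s+\theta^k\in D)\le\alpha+\eta^2+\frac{\alpha e^z}{\nu}.$$
Finally,
$$\frac{\alpha e^z}{\nu}\le CK\delta^{-2d}\log(n/a)\,(n/a)^{-\eta}\le(\log n)^Cn^{-\eta}\le\eta^2 ,$$
where we used that $ye^{-\eta y}$ decreases for $y\ge1/\eta$. Integrating over $\theta^1$ gives (4). ∎

### 4.3. The Bayes and minimax risks

From now on, constants may also depend on the costs and on the prior. The following theorem is our solution of the problem of [6].

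**Theorem 4.4.** *Assume that the prior is regular, and put*
$$\varepsilon_n=\frac1{nI}\log\frac{n}{\bar w(1/n)}.$$

*(a) As $n\to\infty$, $\;r_n\sim c_1\bar w(\varepsilon_n)$. The stopping sets $\rho_{n,a}$ with $a=\bar w(1/n)/\log n$ attain this risk asymptotically.*

*(b) If $\rho_n$ are any stopping sets with $\mathcal R_n(\rho_n)\sim r_n$, their alarm sets satisfy*
$$E|D_n\,\triangle\,\xi^{\varepsilon_n}|=o(r_n).$$

*Proof.* Let $b_n=\bar w(1/n)$. By Lemma 3.1, $c/n\le b_n\le dn^{-1/d}$. Thus $\varepsilon_n$ is of order $(\log n)/n$, and for $n$ large
$$b_n\le\bar w(\varepsilon_n)\le Cb_n\log n.\tag{7}$$
We shall use $a=b_n/\log n$ and $a=b_n\log^2n$. In both cases the level $\varepsilon=\log(n/a)/(nI)$ is asymptotic to $\varepsilon_n$. By Lemma 3.1(a),
$$w_\xi(\varepsilon)=(1+o(1))\,w_\xi(\varepsilon_n)\quad\text{uniformly in }\xi.\tag{8}$$

First take $a=b_n/\log n$. If $D_{n,a}\subseteq\xi$, then $L(D_{n,a})=0$. Indeed, $D_{n,a}$ is relatively open, and $\sigma-x\mathbf 1\notin\xi$ for every point $\sigma$ of $L$ and every $x>0$. Theorem 4.2, (7) and (8) now give
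$$\mathcal R_n(\rho_{n,a})\le a\big(c_0+k_1E[L(R)]\big)+(c_1+o(1))\bar w(\varepsilon_n)=(c_1+o(1))\bar w(\varepsilon_n).$$

Next let $\rho_n$ be any stopping sets with $\mathcal R_n(\rho_n)=O(\bar w(\varepsilon_n))$, and take $a=b_n\log^2n$. By (7) and Markov's inequality, the prior probability that $E_\xi|D_n\setminus\xi|>a$ tends to 0.

Let $\Theta_n(\zeta)$ be the exceptional set of Theorem 4.3. Its volume tends to 0, so (R1) gives $P(\theta\in\Theta_n(\zeta)\mid\zeta)\to0$ almost surely. Hence $P(\theta\in\Theta_n(\zeta))\to0$. Also, $\xi\cap R$ is empty if $\theta\notin R$. Therefore, outside an event whose prior probability tends to 0,
$$E_\xi|D_n\cap W_\xi(\varepsilon)|\le5\eta\,w_\xi(\varepsilon).$$
By (R2), that event contributes $o(\bar w(\varepsilon_n))$ to the mean of $w_\xi(\varepsilon_n)$. Together with (8), this shows that
$$E|D_n\cap W_\xi(\varepsilon_n)|=o(\bar w(\varepsilon_n)).\tag{9}$$
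Since
$$|\rho_n\cap\xi|=w_\xi(\varepsilon_n)-|D_n\cap W_\xi(\varepsilon_n)|+|\xi^{\varepsilon_n}\setminus D_n|,$$
we conclude that
$$\mathcal R_n(\rho_n)\ge(c_1-o(1))\bar w(\varepsilon_n)+c_0E|D_n\setminus\xi|+c_1E|\xi^{\varepsilon_n}\setminus D_n|.\tag{10}$$

Applied to stopping sets whose risk is within $n^{-2}$ of $r_n$, (10) completes the proof of (a). In the situation of (b), the last two terms of (10) must be $o(r_n)$. Part (b) follows from this and (9), because $D_n\triangle\,\xi^{\varepsilon_n}$ is the union of $D_n\setminus\xi$, $\xi^{\varepsilon_n}\setminus D_n$ and $D_n\cap W_\xi(\varepsilon_n)$. ∎

For the minimax problem, put $\omega(\varepsilon)=\sup_{\xi\in\mathcal U}w_\xi(\varepsilon)$. If $\xi=\{t\in\mathbf R_+^d:\sum t_i\ge1\}$, each cap lies in a simplex, and
$$W_\xi(\varepsilon)\supseteq\Big\{t\in R:1\le\sum t_i\le1+(d!\,\varepsilon)^{1/d}\Big\}.$$
Combined with Lemma 3.1, this shows that for small $\varepsilon$,
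$$c\,\varepsilon^{1/d}\le\omega(\varepsilon)\le d\,\varepsilon^{1/d},\qquad\text{and}\qquad\sqrt{2\varepsilon}-\varepsilon\le\omega(\varepsilon)\le\sqrt{2\varepsilon}\ \text{ if }d=2.\tag{11}$$

**Theorem 4.5.** *As $n\to\infty$,*
$$r_n^*\sim c_1\,\omega\Big(\frac{(1+1/d)\log n}{nI}\Big),$$
*and $\rho_{n,a}$ with $a=n^{-1/d}$ is asymptotically minimax. In particular, $r_n^*$ is of order $(\log n/n)^{1/d}$, and for $d=2$,*
$$r_n^*\sim c_1\sqrt{\frac{3\log n}{nI}}.$$

*Proof.* Let $\varepsilon^*=(1+1/d)\log n/(nI)$. By Theorem 4.2, the maximal risk of the stated rule is at most $c_0n^{-1/d}+c_1(1+C\eta)\omega(\varepsilon^*)$. By (11), this is $(c_1+o(1))\omega(\varepsilon^*)$.

Conversely, let $\rho_n$ have maximal risk $O(\omega(\varepsilon^*))$. Put $a=n^{-1/d}\log n$ and $\varepsilon=\log(n/a)/(nI)$. For $n$ large, (11) shows that $E_\xi|D_n\setminus\xi|\le a$ for every $\xi$. Since $\varepsilon\sim\varepsilon^*$, Lemma 3.1(a) gives $\omega(\varepsilon)\sim\omega(\varepsilon^*)$.

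Choose $\zeta$ with $w_\zeta(\varepsilon)\ge(1-\eta)\omega(\varepsilon)$. By Theorem 4.3, there is a point $\theta\in[0,\tau]^d\setminus\Theta$, where $\tau=C\eta^{1/d}$. For $\xi=\zeta+\theta$ we then have
$$E_\xi|\rho_n\cap\xi|\ge(1-5\eta)\,w_\xi(\varepsilon).$$
The translation removes from $W_\zeta(\varepsilon)$ only points of the $d$ slabs $\{t\in R:t_i\ge1-\tau\}$. By Lemma 3.1(b) and (11),
$$w_\xi(\varepsilon)\ge w_\zeta(\varepsilon)-d^2\tau^{1-1/d}\varepsilon^{1/d}=(1-o(1))\,\omega(\varepsilon).$$
This proves the lower bound. The remaining assertions follow from (11). ∎

**Comment 4.6.** The same theorems hold for a change in the drift of a Brownian sheet, one of the extensions proposed in [6]. Let $N$ be a Gaussian white noise with variance $n|B|$ on $B$, whose mean has density $n\mu_1$ on $\xi$ and $n\mu_0$ off $\xi$. Then (P1) and (P2) hold with
$$S(B)=(\mu_1-\mu_0)N(B)-\tfrac12n(\mu_1^2-\mu_0^2)|B|,\qquad I=\tfrac12(\mu_1-\mu_0)^2 .$$
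A test now fires when $N(B)$ exceeds its upper $a/m$ quantile under $P_\varnothing$. The proofs are unchanged.

## 5. Examples

We first evaluate the Bayes risk for change-sets with finitely many corners, and then for a curved boundary.

**Example 5.1** (Single line processes). Let $\xi$ be generated by a single line process $L$ with $0<E[L(R)]<\infty$. Assume that, given $L(R)=k\ge1$, the points $\sigma^1,\dots,\sigma^k$ of $L$ in $R$ have a joint density.

To check (R1), let $\theta$ be the coordinatewise minimum of these points, and let $\zeta$ be generated by the points $\sigma^j-\theta$. Both $\zeta$ and $\theta-\sigma^1$ are functions of the differences $\sigma^j-\sigma^1$. Given these differences, $\sigma^1$ has a density. When $L(R)=0$, take $\zeta=\varnothing$ and $\theta$ uniform on $R$.

If $t\in W_\xi(\varepsilon)$, then $t\ge\sigma^j$ for some $j$, and $\prod_i(t_i-\sigma_i^j)\le\varepsilon$. Hence
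$$w_\xi(\varepsilon)\le L(R)\,v(\varepsilon).$$
In the other direction, almost surely there is $\delta>0$ such that, for each $j$, the point $\sigma^j+\delta\mathbf 1$ lies in $R$ and dominates no other point of $L$. The cubes $[\sigma^j,\sigma^j+\delta\mathbf 1]$ are then disjoint, and $F_\xi(t)=\prod_i(t_i-\sigma^j_i)$ on the $j$th cube. For small $\varepsilon$, each cube contains wet volume $\delta^dv(\varepsilon/\delta^d)\sim v(\varepsilon)$.

Thus $w_\xi(\varepsilon)/v(\varepsilon)\to L(R)$ almost surely, with domination by $L(R)$. This gives (R2) and $\bar w(\varepsilon)\sim E[L(R)]\,v(\varepsilon)$. By (2), $\varepsilon_n\sim2\log n/(nI)$, and Theorem 4.4 yields
$$r_n\sim\frac{2c_1\,E[L(R)]}{(d-1)!}\cdot\frac{(\log n)^d}{nI}.\tag{12}$$
To first order, the prior enters only through the mean number of corners. The costs $c_0$ and $k_1$ do not enter at all.

**Example 5.2** (The two models of Ivanoff and Merzbach). Let $d=2$. Suppose first that $L$ has one point $\sigma$, whose coordinates are independent and exponential with rate $\gamma$. For every $\gamma>0$, (12) gives
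$$r_n\sim2c_1(1-e^{-\gamma})^2\,\frac{\log^2n}{nI}.$$
By Theorem 4.4(b) and Lemma 3.1(a), every asymptotically optimal alarm set agrees, up to expected area $o(r_n)$, with the hyperbolic region
$$\Big\{t\in R:\ t\ge\sigma,\ \ (t_1-\sigma_1)(t_2-\sigma_2)>\frac{2\log n}{nI}\Big\}.$$
It was observed in [6] that the optimal solution need not correspond to a point, even when the change does. The hyperbola identifies its shape.

Suppose next that $L$ consists of the minimal points of a Poisson process with rate $\gamma$. These points have joint densities, and $E[L(R)]=\int_R\gamma e^{-\gamma t_1t_2}\,dt$. Hence, for every $\gamma>0$,
$$r_n\sim2c_1\,\frac{\log^2n}{nI}\int_0^\gamma\frac{1-e^{-u}}{u}\,du .$$
The solution in [6] requires $\gamma\ge n(\mu_1-\mu_0)$. Formula (12) applies equally to the inhomogeneous model of [3].

**Example 5.3** (A curved boundary). Let $d=2$ and $k_1=0$. Let $0<b\le\frac12$, and let $f:[0,b]\to[0,\frac12]$ be continuously differentiable with $f'<0$. Take $\xi=\zeta+\theta$, where $\zeta$ is the upper layer generated by the graph of $f$ and $\theta$ has a density on $(0,\frac12)^2$.

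Fix a small $\delta>0$. For $x\in[\delta,b-\delta]$, the cap of $\zeta$ at $(x,f(x)+y)$ has area asymptotic to $y^2/(2|f'(x)|)$ as $y\downarrow0$, uniformly in $x$. The wet part therefore has vertical thickness asymptotic to $\sqrt{2\varepsilon|f'(x)|}$ there. For $x\ge b+\delta$, the thickness is at most $\varepsilon/\delta$. The two remaining vertical strips contribute $O(\sqrt{\delta\varepsilon})$, by Lemma 3.1(b). Letting $\varepsilon\to0$ and then $\delta\to0$, we find that for each $\theta$,
$$w_\xi(\varepsilon)\sim\sqrt{2\varepsilon}\int_0^b\sqrt{|f'(x)|}\,dx .$$
Lemma 3.1(c) supplies domination, so $\bar w$ has the same asymptotics and the prior is regular. Now $\varepsilon_n\sim\frac32\log n/(nI)$, and
$$r_n\sim c_1\sqrt{\frac{3\log n}{nI}}\int_0^b\sqrt{|f'(x)|}\,dx .$$
The factor in the threshold is $3/2$ here and $2$ in Example 5.1. A curved boundary makes the unavoidable loss larger, so the optimal rule tolerates more false alarms.

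## 6. Conclusion

To first order, sequential detection of a change-set reduces to computing the volume of a wet part. Several questions remain.

- *Finer asymptotics.* Our results are asymptotic, and the relative error $\eta$ decreases slowly. We have not found the second-order term of the risk, which should involve $c_0$ and $k_1$.
- *The minimax constant.* For $d\ge3$, Theorem 4.5 expresses $r_n^*$ through $\omega$, and (11) determines its order. We do not know whether $\omega(\varepsilon)/\varepsilon^{1/d}$ converges. A sharp analogue of Lemma 3.1(c) is needed.
- *The order.* Caps and wet parts make sense for the order induced by any convex cone. Lemma 3.2 uses the product structure, and for a circular cone the number of cap orientations may change the threshold.
- *The parameters.* The scanning rule does not use $\mu_1$, but it does use $\mu_0$. It would be useful to estimate $\mu_0$ from the data in $A_t$ without losing the constant.
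- *Computation.* The rule performs $n^{1+o(1)}$ tests, but the net was chosen for ease of proof and is far too large for practical use.
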